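\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}

\begin{document}

\title[Lower bounds for L-free sets]{Lower bounds for L-free sets and other patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \emph{L} consists of four points $(x,y)$, $(x,y+h)$, $(x,y+2h)$, $(x+h,y)$ of $\Z^2$, where $h \neq 0$. We construct subsets of $[N]^2$ of density $\exp(-O((\log N)^{1/3}))$ with no L, improving the exponent $\frac12$ given by the constructions of Behrend and Rankin. The same density is attained for homothetic copies of a triangle together with an interior point. More generally, if a finite pattern in $\Z^D$ has $m \geq 3$ points in an affine subspace of codimension $r$ in its affine span, we obtain the exponent $1/(r + \lceil \log_2 m \rceil)$. Rankin's bound is the case $r = 0$.
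\end{abstract}
\maketitle

Fix integers $q \geq 2$ and $d, K \geq 1$. An integer $0 \leq x < q^d$ has base $q$ digits $x_0, \dots, x_{d-1}$, and we call $(\lfloor K x_j/q \rfloor)_{0 \leq j < d}$ its \emph{type}. There are at most $K^d$ types, and corresponding digits of two integers of the same type differ by less than $q/K$. Suppose that
\begin{equation}\label{relation} \sum_i \lambda_i (x^{(i)} - y^{(i)}) = 0, \qquad \lambda_i \in \Z, \quad \sum_i |\lambda_i| \leq K, \end{equation}
where $x^{(i)}$ and $y^{(i)}$ have the same type for each $i$. Then \eqref{relation} holds digit by digit. Indeed the integers $\delta_j := \sum_i \lambda_i (x^{(i)}_j - y^{(i)}_j)$ satisfy $|\delta_j| < q$ and $\sum_j \delta_j q^j = 0$, so none of them can be the first that is nonzero.

We begin with the L, for which $K = 2$ suffices. For $a, b \in \Z^d$ put
\begin{align*}
F_1(a,b) &:= \langle a, b \rangle, \\
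F_2(a,b) &:= \Vert a \Vert^2 + 2 \langle a,b \rangle - \Vert b \Vert^2, \\
F_3(a,b) &:= 4\Vert a \Vert^2 + 4 \langle a,b \rangle - \Vert b \Vert^2,
\end{align*}
the norm being Euclidean. Let $B \subset [9dq^2]$ be a set with no nontrivial three-term progression, and let $u_1, u_2, u_3 \in \Z$. Choose one type for $x$ and one for $y$. Let $A$ consist of the pairs $(x,y)$ of these types whose digit vectors $a, b$ satisfy $F_i(a,b) + u_i \in B$ for $i = 1,2,3$.

We claim that $A$ contains no L. Suppose it contains one, with common difference $h$. The relations
\[ (x+h) - x = (y+h) - y, \qquad (y+2h) - (y+h) = (y+h) - y \]
are of the form \eqref{relation}. Hence the digit vectors of the four points are $(a,b)$, $(a,b+v)$, $(a,b+2v)$, $(a+v,b)$ for some $v \neq 0$. On the first three, the values of $F_1$ form a progression with difference $\langle a, v \rangle$, so $\langle a,v \rangle = 0$. Using this, we find
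\begin{align*}
F_2(a+v,b) - F_2(a,b) &= F_2(a,b) - F_2(a,b+v) = 2 \langle b,v \rangle + \Vert v \Vert^2, \\
F_3(a+v,b) - F_3(a,b) &= F_3(a,b) - F_3(a,b+2v) = 4 \langle b,v \rangle + 4\Vert v \Vert^2.
\end{align*}
These are two further progressions in translates of $B$. Both right-hand sides therefore vanish, and so $v = 0$, a contradiction.

On digit vectors each $F_i$ takes values in $J := \Z \cap (-dq^2, 8dq^2]$. If $u_i$ is uniform on $[9dq^2] - J$, then a given value lies in $B - u_i$ with probability at least half the density of $B$. Take the $u_i$ independent, and take the most popular of the at most $4^d$ pairs of types. Given $N \geq 2^d$, set $q := \lfloor N^{1/d} \rfloor$, so that $2^{-d}N \leq q^d \leq N$. Writing $\delta_L(N)$ for the largest density of an L-free subset of $[N]^2$, and $\delta_3(N)$ for that of a subset of $[N]$ with no three-term progression, we obtain
\begin{equation}\label{transfer} \delta_L(N) \geq \tfrac18 \cdot 16^{-d} \, \delta_3(9dq^2)^3. \end{equation}
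Behrend \cite{behrend} proved that $\delta_3(n) \geq \exp(-O(\sqrt{\log n}))$. The choice $d := \lceil (\log N)^{1/3} \rceil$ now gives
\[ \delta_L(N) \geq \exp(-O((\log N)^{1/3})). \]

We turn to general patterns. A \emph{copy} of a finite set $P \subset \Z^D$ is a set $x + hP$ with $x \in \Z^D$ and $h \in \Z \setminus \{0\}$. We write $\dim$ for affine dimension.

\medskip
\noindent\textbf{Theorem.} \emph{Let $P_0 \subset P \subset \Z^D$ be finite sets with $|P_0| \geq 3$, and put $r := \dim P - \dim P_0$. Let $s := 3$ if $P_0$ consists of the vertices of a triangle and a point in its interior, and $s := \lceil \log_2 |P_0| \rceil$ otherwise. Then for all $N \geq 2$ there is a colouring of $[N]^D$ with $\exp(O_P((\log N)^{1/(r+s)}))$ colours and no monochromatic copy of $P$. In particular, some subset of $[N]^D$ of density $\exp(-O_P((\log N)^{1/(r+s)}))$ contains no copy of $P$.}
\medskip

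The proof is an induction, and for this we must allow the common difference to be a vector. A \emph{system} $M$ is a list $M_0 = 0, M_1, \dots, M_k$ of rational $n \times t$ matrices. It is \emph{faithful} if their kernels intersect in $\{0\}$. For $r \geq 0$, an \emph{$(M,r)$-configuration} with \emph{parameter} $e \in \R^t$ is a list of points of $\R^n \times (\R^t)^r$ of the form
\begin{align*}
&(z + M_i e;\, \mu_1, \dots, \mu_r), && 0 \leq i \leq k, \\
&(z;\, \mu_1, \dots, \mu_a + e, \dots, \mu_r), && 1 \leq a \leq r.
\end{align*}
We call the former \emph{base points} and the latter \emph{apexes}. If $M$ is faithful or $r \geq 1$, then $e$ is a linear function of the configuration, and it vanishes exactly when all the points coincide.

Let $M'$ be a system of $n' \times t'$ matrices with the same value of $k$. We write $M \to M'$ if there are maps $Q : \R^n \to \R^{n'}$ and $E : \R^n \times \R^t \to \R^{t'}$, whose components are rational quadratic forms, such that $E(z,0) = 0$,
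\begin{equation}\label{step} Q(z + M_i e) = Q(z) + M'_i E(z,e) \qquad (0 \leq i \leq k), \end{equation}
and, for all finite families $(z_j, e_j)$,
\begin{equation}\label{positive} \sum_j E(z_j,e_j) = 0 \quad \Longrightarrow \quad e_j = 0 \text{ for all } j. \end{equation}
Every system is said to have \emph{height} $0$. We say that $M$ has height $s \geq 1$ if it is faithful and $M \to M'$ for some $M'$ of height $s - 1$. Any faithful system has height $1$, as one sees by taking $Q = 0$, $M'_i = 0$ and $E(z,e) = \Vert e \Vert^2$.

The main claim is the following.

\medskip
\emph{Suppose that $M$ has height $s$ and that $\sigma := s + r \geq 1$. Then for all $N \geq 2$ the integer points of $\R^n \times (\R^t)^r$ with coordinates in $[-N,N]$ can be coloured with $\exp(O_{M,r,s}((\log N)^{1/\sigma}))$ colours so that every monochromatic $(M,r)$-configuration has parameter $0$.}
\medskip

We use induction on $\sigma$. When $\sigma = 1$, give each point its own colour. Now let $\sigma \geq 2$. If $s = 0$, discard the first $n$ coordinates and the base points with $i \neq 0$. What remains is an $(M^*, r-1)$-configuration with the same parameter, where $M^* = (0, \mathrm{Id}_t)$ and $\mu_1$ plays the part of $z$. Since $M^*$ has height $1$, the value of $\sigma$ is unchanged. We may therefore assume that $s \geq 1$, so that $M$ is faithful and $M \to M'$ with $M'$ of height $s-1$.

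Translate so that all coordinates lie in $[0,2N]$. Set $d := \lceil (\log N)^{1/\sigma} \rceil$ and $q := \lceil (2N+1)^{1/d} \rceil$. The $(M,r)$-configurations form a rational vector space containing every constant list. This space is thus cut out by finitely many equations of the form \eqref{relation}, for some fixed $K$, in which each pair $x^{(i)}, y^{(i)}$ is the same coordinate of two points of the list.

Given an integer point, let $(w_j; \nu_{1,j}, \dots, \nu_{r,j})$ be the point formed by the $j$th digits of its coordinates. For $1 \leq a \leq r$ and $1 \leq c \leq t$ define
\[ S_{a,c} := \sum_j \nu_{a,j}^{(c)} \cdot \big(w_j;\, (\nu_{b,j})_{b \neq a}\big), \]
where $\nu^{(c)}$ denotes the $c$th coordinate of $\nu$. Define also
\[ T := \Delta \sum_j \big(Q(w_j);\, E(w_j,\nu_{1,j}), \dots, E(w_j,\nu_{r,j})\big), \]
where $\Delta$ is a common denominator for the coefficients of $Q$ and $E$. These are integer vectors with entries $O(dq^2)$. The colour of our point records the types of all its coordinates, the colour of each $S_{a,c}$ in the inductive colouring for $(M,r-1)$, and the colour of $T$ in the inductive colouring for $(M',r)$. If $r = 0$ there are no vectors $S_{a,c}$. Since $\log(dq^2) \ll (\log N)^{1 - 1/\sigma}$, the logarithm of the number of colours is
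\[ O\big(d + (\log(dq^2))^{1/(\sigma-1)}\big) = O((\log N)^{1/\sigma}). \]

Consider a monochromatic $(M,r)$-configuration with parameter $e$. The types agree, so for each $j$ the $j$th digits of its points form an $(M,r)$-configuration. Denote its data by $z_j$, $e_j$ and $\mu_{1,j}, \dots, \mu_{r,j}$. By linearity $e = \sum_j q^j e_j$.

Fix $a$ and $c$. At every point other than the $a$th apex we have $\nu_{a,j} = \mu_{a,j}$. The values of $S_{a,c}$ at these points therefore form an $(M,r-1)$-configuration with parameter $\sum_j \mu_{a,j}^{(c)} e_j$. It is monochromatic, so
\begin{equation}\label{orth} \sum_j \mu_{a,j}^{(c)} e_j = 0 \qquad \text{for all } a, c. \end{equation}

With \eqref{orth} in hand we can bring back the missing apex. As $E(z,0) = 0$, the map $E(z,e)$ is a bilinear function of $(z,e)$ plus a quadratic function of $e$. Consequently both
\[ E(z + M_i e, \mu) - E(z,\mu) \qquad \text{and} \qquad E(z, \mu + e) - E(z,\mu) - E(z,e) \]
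are bilinear functions of $(\mu,e)$ alone. By \eqref{orth}, they sum to zero over $j$ when evaluated at $(z,\mu,e) = (z_j, \mu_{a,j}, e_j)$. Put
\[ z' := \sum_j Q(z_j), \qquad \mu'_a := \sum_j E(z_j, \mu_{a,j}), \qquad e' := \sum_j E(z_j,e_j). \]
Using \eqref{step}, we see that $T/\Delta$ equals $(z' + M'_i e'; \mu'_1, \dots, \mu'_r)$ at the $i$th base point, and $(z'; \mu'_1, \dots, \mu'_a + e', \dots, \mu'_r)$ at the $a$th apex. Thus the values of $T$ form a monochromatic $(M',r)$-configuration with parameter $\Delta e'$, and so $e' = 0$. By \eqref{positive} every $e_j$ vanishes, whence $e = 0$. This proves the claim.

We need two calculations of height. First let $\alpha_0 = 0, \alpha_1, \dots, \alpha_{m-1}$ be distinct rationals, and let $M^{[t]}$ be the system of row vectors $(\alpha_i, \alpha_i^2, \dots, \alpha_i^t)$. It is faithful when $t < m$. Associate to $(z,e)$ the polynomial
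\[ f(X) := z + e^{(1)} X + \dots + e^{(t)} X^t. \]
Take $Q(z) = z^2$, and let $E(z,e)$ list the coefficients of $X, \dots, X^{2t}$ in $f(X)^2$. Then \eqref{step} holds with $M' = M^{[2t]}$. So does \eqref{positive}, because a sum of squares of real polynomials is constant only if each of them is. Hence $M^{[t]} \to M^{[2t]}$, and $M^{[1]}$ has height $\lceil \log_2 m \rceil$.

Secondly, let $p_1, p_2, p_3 \in \Q^2$ be the vertices of a triangle with $p_0 = 0$ in its interior. Then $\sum_{i=1}^3 \lambda_i p_i = 0$ for some positive rationals $\lambda_i$. We claim that the system $M$ of column vectors $M_i = p_i$ has height $3$.

The rational binary quadratic forms $G$ with $\sum_i \lambda_i G(p_i) = 0$ make up a space of dimension two. Let the components of $Q : \R^2 \to \R^2$ be a basis for it. For $z \in \R^2$ and $e \in \R$, the vectors $g_i := Q(z + e p_i) - Q(z)$ satisfy $\sum_i \lambda_i g_i = 0$, since the terms linear in $e$ and those quadratic in $e$ both cancel. Identify
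\[ \Big\{ (g_1,g_2,g_3) \in (\R^2)^3 : \sum_i \lambda_i g_i = 0 \Big\} \]
with $\R^4$ by means of $(g_1,g_2)$, and let $M'_i$ be the map picking out $g_i$. Then $M'$ is faithful, and \eqref{step} holds with $E(z,e) = (g_1,g_2)$.

To check \eqref{positive}, suppose that $\sum_j E(z_j,e_j) = 0$ but $\tau := \sum_j e_j^2 > 0$. Put $w := -\tau^{-1} \sum_j e_j z_j$. Writing $Q(\cdot,\cdot)$ for the symmetric bilinear map associated to $Q$, we have
\[ 0 = \sum_j \big( Q(z_j + e_j p_i) - Q(z_j) \big) = \tau\, Q(p_i, p_i - 2w) \]
for $i = 1,2,3$. By the choice of $Q$, it follows that the symmetric matrix
\[ H_i := p_i (p_i - 2w)^{\top} + (p_i - 2w) p_i^{\top} \]
is a multiple of the positive definite matrix $\sum_l \lambda_l p_l p_l^{\top}$. But $u^{\top} H_i u = 0$ whenever $u \perp p_i$, so $H_i = 0$. As $p_i \neq 0$, this forces $p_i = 2w$ for all three values of $i$, which is absurd. Thus $M \to M'$.

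For the next step take $Q'(z) := \Vert z \Vert^2$ on $\R^2$ and
\[ E'(z,g) := \big( \Vert z + g_i \Vert^2 - \Vert z \Vert^2 \big)_{i=1}^3 \in \R^3, \]
and let $M''_1, M''_2, M''_3$ be the coordinate functionals on $\R^3$. Condition \eqref{step} is immediate. Condition \eqref{positive} follows from the identity $\sum_i \lambda_i E'_i(z,g) = \sum_i \lambda_i \Vert g_i \Vert^2$. So $M' \to M''$, and $M''$ is faithful and hence has height $1$. Therefore $M$ has height $3$, as claimed.

It remains to deduce the theorem. Translate $P$ so that $P_0 = \{p_0, \dots, p_k\}$ with $p_0 = 0$, taking $p_0$ to be the interior point in the case of a triangle. Let $W$ be the linear span of $P_0$, and choose $v_1, \dots, v_r \in P$ which are linearly independent modulo $W$. In the case of a triangle let $\phi : W \to \R^2$ be a rational isomorphism and put $n := 2$. Otherwise let $\phi : W \to \R$ be a rational linear map which is injective on $P_0$, and put $n := 1$. By the two calculations above, the system $M_i := \phi(p_i)$, for which $t = 1$, has height $s$.

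Choose a rational linear map $\pi : \R^D \to \R^n \times \R^r$ which equals $(\phi;0)$ on $W$ and sends $v_a$ to the $a$th standard basis vector of $\R^r$. Let $\Gamma$ be a positive integer such that $\Gamma \pi$ has integer entries. Then $\Gamma\pi$ maps $[N]^D$ to integer points with coordinates $O(N)$. It also maps $x + h(P_0 \cup \{v_1,\dots,v_r\})$ to an $(M,r)$-configuration with parameter $\Gamma h$. Pulling back the colouring provided by the main claim, we obtain the theorem. \vspace*{7pt}

\emph{Remark.} The work began with Green's construction \cite{green} of corner-free sets, itself a refinement of one by Linial and Shraibman \cite{linial-shraibman}. From these papers we take the idea of exploiting a coordinate on which several points of a pattern agree. There it reduces the cost of carries, and so improves a constant. Here such a coordinate serves as a multiplier in the vectors $S_{a,c}$, which improves the exponent. The use of digits and spheres is Behrend's \cite{behrend}, and the step $M^{[t]} \to M^{[2t]}$ is Rankin's \cite{rankin}. Quadratic forms whose values on four points obey a convex linear equation were used by Sah, Sawhney and Zhao \cite{ssz} in the study of popular differences, where non-convex position also plays a special role.

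For a planar pattern with $m$ points, the best exponent we know of in the literature is $1/\lceil \log_2 m \rceil$, obtained by projecting to a line and applying Rankin's construction; see for instance \cite{mor}. It equals $\frac12$ for the L, a pattern for which Peluse \cite{peluse} proved upper bounds over finite fields. The theorem gives $\frac13$ for every four-point planar pattern which is neither collinear nor a strictly convex quadrilateral. It gives $\frac14$ for five points on a line and one off it, whereas Rankin's method needs nine points to reach this exponent.

Inequality \eqref{transfer} accepts any progression-free set as input, so it also compares the true extremal functions. Let $\gamma_L$ and $\gamma_3$ be the upper limits of $\log\log(1/\delta(N))/\log\log N$ for $\delta = \delta_L$ and $\delta = \delta_3$ respectively. Taking $d = \lceil (\log N)^{\gamma/(1+\gamma)} \rceil$ with $\gamma > \gamma_3$ shows that $\gamma_L \leq \gamma_3/(1+\gamma_3)$. Kelley and Meka \cite{kelley-meka} proved that $\gamma_3 > 0$, and so $\gamma_L < \gamma_3$ unconditionally.

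We have not been able to improve the exponent $\frac12$ for corners in the plane. The theorem also gives nothing new for arithmetic progressions or for strictly convex quadrilaterals such as the square, and we have no upper bounds matching our exponents.

\end{document}
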